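\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tto}{\rightrightarrows}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\var}{var}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}
\title{The Stroock--Varadhan Theorem for Stochastic Sweeping Processes with Continuous Uniformly Prox-Regular Moving Sets}
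\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove uniqueness in law for stochastic differential equations with normal reflection in a nonsmooth moving set, when the covariance is nondegenerate and merely continuous in space and the drift is measurable. The set has uniformly prox-regular values, satisfies an interior cone condition, and is continuous for the Hausdorff distance. No modulus of continuity is prescribed for the covariance or for the motion of the set. Thus the theorem of Stroock and Varadhan holds in a class of domains where the second-order estimates behind its classical proof fail. To our knowledge, the result is new even for a fixed convex domain. The proof replaces those estimates by a multiscale coupling argument whose only geometric input is the monotonicity of the normal cone.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The sweeping process of J.J.~Moreau \cite{Moreau} describes a point which follows a vector field and is pushed, when necessary, by the boundary of a moving set:
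\[
\dot x(t)\in f(t,x(t))-N^P(C(t);x(t)).
\]
Here $N^P$ is the proximal normal cone. The model comes from elastoplasticity, and it is well posed for large classes of nonconvex sets, even when they move only continuously \cite{CM}. Adding Brownian noise in $\R^d$ gives the \emph{stochastic sweeping process}
\begin{equation}\label{ssp}
dX_t\in f(t,X_t)\,dt+\sigma(t,X_t)\,dB_t-N^P(C(t);X_t)\,dt ,
\end{equation}
that is, a diffusion with normal reflection in a time-dependent domain.

Garrido, Kazi-Tani and Vilches \cite{GKV} recently studied \eqref{ssp} for Hausdorff-continuous, uniformly prox-regular sets with a uniform interior cone condition. They construct weak solutions for coefficients that are continuous in space, but they obtain uniqueness only for Lipschitz $\sigma$. Without a constraint, this gap is closed by the theorem of Stroock and Varadhan \cite{SV}: the law is unique as soon as $a=\sigma\sigma^\top$ is continuous and nondegenerate. We show that the same holds for \eqref{ssp}, with no further assumption on the sets.

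For fixed domains, Stroock and Varadhan \cite{SV71} treated continuous covariances when the boundary is of class $C^2$. The nonsmooth theory of Tanaka \cite{Tanaka}, Lions and Sznitman \cite{LS} and Saisho \cite{Saisho} obtains uniqueness pathwise, for Lipschitz coefficients; see \cite{HMY} for an extension to certain non-Lipschitz coefficients and \cite{RS} for weak existence with measurable ones. Uniqueness in law in singular domains has been established for constant coefficients in wedges, orthants and Lipschitz domains \cite{VW,TW,Bass}, and for Lipschitz coefficients in piecewise smooth planar domains \cite{CK}. Several of these works allow oblique reflection, which we do not. The relation between weak solutions and submartingale problems in piecewise smooth domains is studied in \cite{KR}.

For moving domains, existence and pathwise uniqueness have been studied in \cite{CGE,NO,BV,LO,GKV}, again with Lipschitz diffusion coefficients in the uniqueness statements. We know of no earlier uniqueness theorem for merely continuous covariances in general convex domains, fixed or moving.

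The obstacle is analytic. The method of \cite{SV} perturbs the constant-coefficient equation by means of $W^{2,p}$ estimates with large $p$. These fail already in a convex wedge whose angle is close to $\pi$, where the Hessian of a harmonic function with Neumann condition need not lie in $L^p$ unless $p$ is at most slightly above $2$. In addition, a set that moves only continuously may push the process arbitrarily fast, so the equation need not resemble a half-space problem at any scale.

\paragraph{Contributions}
The paper contains three results.\\
(i) \textbf{Geometric reduction:} Near any point of its graph, an inversion turns the reflection problem in a prox-regular moving set into one in a convex moving set, and keeps the reflection normal (Proposition \ref{inversion}).\\
(ii) \textbf{Second-order estimates in convex moving sets:} We measure the Hessian of a function by its \emph{defect}, the largest change in its expectation that a small change of covariance can cause during one time step. We bound the defect in $L^{3/2}$ with an arbitrarily small polynomial loss, uniformly over convex moving sets (Propositions \ref{bernstein} and \ref{multiscale}).\\
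(iii) \textbf{Stochastic sweeping process:} We prove uniqueness in law for \eqref{ssp} (Theorem \ref{main}). Well-posedness, the Feller property and convergence in law of the Euler scheme follow (Corollary \ref{wellposed}).

The idea behind (iii) is that two solutions can only separate near the boundary. In a step of length $h$ their discrepancy is bounded by the defect, which on average is almost of order $h$. Since only a fraction $O(h^{1/12})$ of the steps start near the boundary, the total discrepancy vanishes with $h$.

We borrow several ideas. Lemma \ref{girsanov} is an instance of coupling by change of measure \cite{ATW}, with the singular drift introduced by Wang \cite{Wang}. Couplings of this kind were used by Kulik and Scheutzow \cite{KS} to prove weak uniqueness for delay equations whose diffusion coefficient is H\"older of order greater than $1/2$. Choosing the covariance according to the sign of the Hessian goes back to estimates such as Lin's \cite{Lin}. The comparison with constant coefficients at every scale is in the spirit of Caffarelli \cite{Caf}. Making a boundary convex by a conformal change is also a known device; see \cite{Wang}.

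Section \ref{sec2} fixes notation, and Section \ref{sec3} lists the hypotheses. Section \ref{sec4} contains the reduction to convex sets, and Section \ref{sec5} the estimates for convex sets. Uniqueness in law is proved in Section \ref{sec6}. Three technical proofs are deferred to the appendix.

\section{Preliminaries}\label{sec2}

We write $|\cdot|$ for the Euclidean norm of a vector or a matrix, $\B$ for the closed unit ball, and $\B_r[x]=x+r\B$. The distance to a set $S$ is $d(\cdot\,;S)$, and $\co S$, $\inte S$, $\bd S$ are its convex hull, interior and boundary. For a function $F$, $\Lip F$ is its Lipschitz constant and
\[
\lip F(y):=\limsup_{y'\to y}\frac{|F(y')-F(y)|}{|y'-y|}.
\]
On a convex set, $\Lip F=\sup\lip F$. The $L^p$ norm of a random variable is $\|\cdot\|_p$.

A vector $\zeta$ belongs to $N^P(S;x)$ if $\langle\zeta,y-x\rangle\le\kappa|y-x|^2$ for some $\kappa\geq0$ and all $y\in S$. For convex $S$ this is the usual normal cone.

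\begin{definition}
A closed set $S$ is \emph{$\rho$-uniformly prox-regular} if
\begin{equation}\label{prox}
\langle\zeta,y-x\rangle\le\frac{|\zeta|}{2\rho}|y-x|^2\quad\text{for all }x,y\in S,\ \zeta\in N^P(S;x).
\end{equation}
\end{definition}

\begin{definition}
Let $C\colon[0,T]\tto\R^d$, $x\in C(s)$, and let $m\colon[s,T]\to\R^d$ be continuous with $m_s=0$. A pair of continuous functions $(X,K)$ solves the \emph{Skorokhod problem} for $(s,x,m)$ if $K$ has bounded variation, $K_s=0$, and
\[
X_t=x+m_t+K_t\in C(t),\qquad -\frac{dK}{|dK|}(t)\in N^P(C(t);X_t)\quad|dK|\text{-a.e.}
\]
\end{definition}

We use the unconstrained theorem in the following form; see \cite[Theorems 7.2.1 and 10.1.1]{SV}.

\begin{theorem}\label{SVthm}
Let $a\colon[0,T]\times\R^d\to\R^{d\times d}$ be bounded, Borel and symmetric. Assume that for every $x\in\R^d$,
\begin{equation}\label{SVcond}
\inf_{t}\min_{|v|=1}\langle a(t,x)v,v\rangle>0,\qquad\lim_{y\to x}\sup_t|a(t,y)-a(t,x)|=0 .
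\end{equation}
For every $(s,x)$ there is exactly one law of a continuous martingale $\hat X$ with $\hat X_s=x$ and $d\langle\hat X\rangle_t=a(t,\hat X_t)\,dt$, and it depends measurably on $x$. A process having these properties up to its exit time from a ball has, up to that time, the law of $\hat X$.
\end{theorem}

We also use a standard property of martingale problems \cite[Chapter 6]{SV}: the regular conditional law of a solution, given the past of a stopping time, is almost surely a solution from that time on.

\section{Main Hypotheses}\label{sec3}

The moving set $C\colon[0,T]\tto\R^d$ is subject to the following conditions. Their numbering agrees with \cite{GKV}.
\begin{enumerate}[leftmargin=3em]
\item[$(\mathsf H_1)$] There is $\rho\in]0,\infty[$ such that every $C(t)$ is nonempty, closed and $\rho$-uniformly prox-regular.
\item[$(\mathsf H_2)$] $C$ is continuous for the Hausdorff distance.
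\item[$(\mathsf H_4')$] For every $t$ and $x\in\bd C(t)$ there are $z\in\R^d$ and $r>0$ such that $\co(\{x\}\cup\B_r[z])\subset C(t)$.
\item[$(\mathsf H_4)$] Condition $(\mathsf H_4')$ holds with $r$ independent of $(t,x)$ and $|z-x|$ bounded.
\end{enumerate}
Every closed convex set with nonempty interior satisfies the requirements in $(\mathsf H_1)$ and $(\mathsf H_4')$. For the coefficients we assume:
\begin{enumerate}[leftmargin=3em]
\item[$(\mathsf A)$] The maps $f\colon[0,T]\times\R^d\to\R^d$ and $\sigma\colon[0,T]\times\R^d\to\R^{d\times\ell}$ are Borel and bounded on bounded sets, and $a:=\sigma\sigma^\top$ satisfies \eqref{SVcond}.
\end{enumerate}

The uniform condition $(\mathsf H_4)$ enters only through the next result \cite[Corollary 5.3, Proposition 5.8 and Theorem 6.4]{GKV}.

\begin{proposition}\label{GKVprop}
Assume $(\mathsf H_1)$, $(\mathsf H_2)$ and $(\mathsf H_4)$. The Skorokhod problem for $(s,x,m)$ has a unique solution $X=:\Gamma_{s,x}(m)$, which depends continuously on $(x,m)$ for the uniform norm. If $f$ and $\sigma$ are bounded, Borel and continuous in $x$, then \eqref{ssp} has a weak solution for every initial law on $C(0)$.
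\end{proposition}

By uniqueness, $\Gamma$ is nonanticipating and has the flow property.

\section{Reduction to Convex Moving Sets}\label{sec4}

Under the cone condition, the exterior balls at nearby boundary points have a point in common. The inversion centered at that point turns their complements into convex sets.

\begin{proposition}\label{inversion}
Assume $(\mathsf H_1)$, $(\mathsf H_2)$ and $(\mathsf H_4')$, and let $x_0\in C(t_0)$. There exist $\delta>0$, a smooth diffeomorphism $\Phi$ defined near $\B_\delta[x_0]$, and a Hausdorff-continuous map $D$ on $J:=[t_0-\delta,t_0+\delta]\cap[0,T]$, with the following properties. The sets $D(t)$ are compact and convex and contain a common ball. For $t\in J$ and $y\in C(t)\cap\B_\delta[x_0]$,
\[
\Phi(y)\in D(t)\quad\text{and}\quad\nabla\Phi(y)\,N^P(C(t);y)\subset N^P(D(t);\Phi(y)).
\]
\end{proposition}

\begin{proof}
By \eqref{prox} and $(\mathsf H_2)$, any limit of unit normals at points $(t_n,y_n)\to(t_0,x_0)$ belongs to $N^P(C(t_0);x_0)$. If this cone is $\{0\}$, so are all nearby cones, and we take $\Phi(y)=y$ and $D(t)=\B_1[x_0]$.

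Otherwise $x_0\in\bd C(t_0)$. Take $z,r$ from $(\mathsf H_4')$. A unit normal $\zeta$ at $x_0$ is also normal to the convex set $\co(\{x_0\}\cup\B_r[z])$, so $\langle\zeta,z-x_0\rangle\le-r$. Hence there are a unit vector $v$ and $\kappa\in]0,1]$ such that, for small $\delta$,
\[
\langle\zeta,v\rangle\le-\kappa\quad\text{for all }t\in J,\ y\in C(t)\cap\B_\delta[x_0]\text{ and unit }\zeta\in N^P(C(t);y).
\]
Put $\mu=\kappa\rho/4$ and $p=x_0-\mu v$, and take $\delta\le\kappa\mu/2$. For $t,y,\zeta$ as above,
\begin{equation}\label{pole}
|p-y|^2\le\tfrac94\mu^2<\kappa\rho\mu\le2\rho\langle\zeta,p-y\rangle .
\end{equation}
With $(t,y)=(t_0,x_0)$, this and \eqref{prox} give $p\notin C(t_0)$. After decreasing $\delta$, the distance $d(p;C(t))$ is bounded away from zero on $J$. Define
\[
\Phi(y):=\frac{y-p}{|y-p|^2},\qquad D(t):=\overline{\co}\,\Phi(C(t)).
\]
Since $|\Phi(y)-\Phi(y')|=|y-y'|/(|y-p||y'-p|)$, the map $D$ is Hausdorff-continuous, and its values are compact. The set $D(t_0)$ has nonempty interior. By convexity, a fixed ball lies in every $D(t)$ once $\delta$ is small.

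Finally, for $y'\in C(t)$, a direct computation gives
\[
\langle\nabla\Phi(y)\zeta,\Phi(y')-\Phi(y)\rangle
=\frac{\langle\zeta,y'-y\rangle-\dfrac{\langle\zeta,p-y\rangle}{|p-y|^2}\,|y'-y|^2}{|y-p|^2\,|y'-p|^2}.
\]
The numerator is nonpositive by \eqref{prox} and \eqref{pole}. Thus $\nabla\Phi(y)\zeta$ is normal to $D(t)$ at $\Phi(y)$.
\end{proof}

\section{Controlled Sweeping Processes with Convex Moving Sets}\label{sec5}

In this section $D\colon[0,1]\tto\R^d$ is Hausdorff-continuous with closed convex values, and $r_0\B\subset D(t)\subset r_1\B$ for some $r_0,r_1>0$. Proposition \ref{GKVprop} applies, and $\Gamma$ denotes the Skorokhod map of $D$. Any two solutions of Skorokhod problems satisfy
\begin{equation}\label{mono}
\langle X-X',dK-dK'\rangle\le0 .
\end{equation}
In particular, when $m-m'$ is absolutely continuous,
\begin{equation}\label{contract}
|\Gamma_{s,x}(m)_t-\Gamma_{s,y}(m')_t|\le|x-y|+\var(m-m';[s,t]).
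\end{equation}

Fix $\lambda\in]0,1]$ and a symmetric Borel matrix function $a_0(t)$ with $\lambda I\le a_0\le\lambda^{-1}I$. Put
\[
\sigma_0:=a_0^{1/2},\qquad q:=3/2,\qquad\eta:=1/400 .
\]
The letter $c$ denotes positive constants that depend \emph{only on $d$ and $\lambda$}. The parameter $\eps\in]0,\lambda/2]$ is always assumed small enough in terms of $d$ and $\lambda$ only.

\begin{definition}
A \emph{control} starting at time $s$ is a continuous martingale $M$, on any filtered probability space, with $M_s=0$ and $d\langle M\rangle_r=\alpha_r\,dr$, where $|\alpha_r-a_0(r)|\le\eps$. It is \emph{idle} at the times where $\alpha_r=a_0(r)$. We call $\Gamma_{s,x}(M)$ a \emph{controlled process} from $(s,x)$, and we write $P_{s,t}$ for the transition kernels of the process that is always idle. The \emph{defect} of a Lipschitz function $F$ on $D(t)$ is
\[
\Delta_{s,t}F(x):=\sup_M\big|\E F(\Gamma_{s,x}(M)_t)-P_{s,t}F(x)\big|,\qquad x\in D(s).
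\]
\end{definition}

The defect is subadditive in $F$. By \eqref{contract}, $x\mapsto\E F(\Gamma_{s,x}(M)_t)$ is $\Lip F$-Lipschitz for each $M$. Hence $\Lip P_{s,t}F\le\Lip F$ and $\Lip\Delta_{s,t}F\le2\Lip F$. For the same reason, a nearly optimal control can be chosen as a Borel function of $x$ with finitely many values. Pasting such a choice, drawn independently of the past, onto a given control produces a control. Conversely, conditional laws of the future increments of a control are laws of controls. Thus every controlled process that starts no later than $s$ satisfies
\begin{equation}\label{cond}
\big|\E[F(X_t)\mid\F_s]-P_{s,t}F(X_s)\big|\le\Delta_{s,t}F(X_s).
\end{equation}

Given a control, $B:=\int\alpha^{-1/2}dM$ is a Brownian motion, and
\[
dM=(\sigma_0+\beta)\,dB,\qquad|\beta|\le c\eps,\qquad\beta=0\text{ at idle times.}
\]
The proof of the next lemma is in \ref{appA}.

\begin{lemma}\label{sync}
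Let $X$ be a controlled process from $(s,x)$, and let $t>s$.
\begin{enumerate}[label=(\alph*)]
\item The idle process $X^0:=\Gamma_{s,x}(\int\sigma_0\,dB)$ satisfies
\[
\E|X_t-X^0_t|^2\le c\eps^2\,\E\int_s^t\mathbf 1_{\{\alpha_r\ne a_0(r)\}}\,dr .
\]
\item With $z:=\Gamma_{s,x}(0)$, we have $\E\exp\big(\lambda|X_t-z_t|^2/(8(t-s))\big)\le2^{d/2}$.
\end{enumerate}
\end{lemma}

The following lemma shows that a control changes the law at a fixed time by a factor that is only a small power of the resolution.

\begin{lemma}\label{girsanov}
Let $s\le t<t'$ and $x,y\in D(s)$. Let $X$ be a controlled process from $(s,x)$ that is idle on $[t,t']$, and put
\[
H:=\frac{|x-y|^2}{t'-s}+\eps^2\log\frac{t'-s}{t'-t}.
\]
There is a random variable $Z>0$ such that
\[
\E[Zg(X_{t'})]=P_{s,t'}g(y)\ \text{ for bounded Borel }g,\qquad\E Z^p\le e^{cH}\ \text{ for }|p|\le6 .
\]
If $t=s$ and $H\le1$, then also $\|Z-1\|_5\le c\sqrt H$.
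\end{lemma}

\begin{proof}
By \eqref{contract} and Picard iteration, there is an adapted process $Y$ on $[s,t'[$ with
\[
Y=\Gamma_{s,y}\Big(\int\sigma_0\,dB+\int b\,dr\Big),\qquad b_r:=\frac{X_r-Y_r}{t'-r}.
\]
The process $b$ is bounded on $[s,t]$, and by \eqref{mono} $|b|$ is nonincreasing on $[t,t'[$. So $Y$ extends to $t'$, with $Y_{t'}=X_{t'}$. It\^o's formula and \eqref{mono} give
\[
d\,\frac{|X_r-Y_r|^2}{t'-r}\le-|b_r|^2dr+\frac{|\beta_r|^2}{t'-r}\,dr+2\langle b_r,\beta_r\,dB_r\rangle .
\]
Hence $S:=\int_s^{t'}|b|^2dr\le cH+N_t$, where $N:=2\int\langle b,\beta\,dB\rangle$ and $\langle N\rangle_t\le c\eps^2S$. If $\gamma>0$ and $c\eps^2\gamma\le1$, then
\[
\tfrac12\gamma S\le c\gamma H+\gamma N_t-\tfrac12\gamma^2\langle N\rangle_t,\qquad\text{so}\qquad\E e^{\gamma S/2}\le e^{c\gamma H}.
\]

Let $L:=-\int\langle\sigma_0^{-1}b,dB\rangle$ and $Z:=\exp(L_{t'}-\frac12\langle L\rangle_{t'})$. By Girsanov's theorem, $Y$ is an idle process under $Z\cdot\P$, which proves the identity. Since $\langle L\rangle_{t'}\le S/\lambda$, the Cauchy--Schwarz inequality gives
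\[
\E Z^p\le\big(\E e^{(2p^2-p)\langle L\rangle_{t'}}\big)^{1/2}\le\big(\E e^{78S/\lambda}\big)^{1/2}\le e^{cH}.
\]
If $t=s$, then $S\le cH$ almost surely. The last assertion then follows from the Burkholder--Davis--Gundy and Doob inequalities.
\end{proof}

\begin{corollary}\label{four}
Let $g$ be a bounded Borel function on $D(t')$.
\begin{enumerate}[label=(\alph*)]
\item In the setting of Lemma \ref{girsanov}, if $g\ge0$ and $p\ge6/5$, then
\[
\E g(X_{t'})\le e^{cH}\big(P_{s,t'}g^p(y)\big)^{1/p},\qquad P_{s,t'}g(y)\le e^{cH}\|g(X_{t'})\|_p .
\]
\item For $t<t'$, we have $\lip P_{t,t'}g\le c(t'-t)^{-1/2}(P_{t,t'}|g|^{5/4})^{4/5}$.
\item For $s<t<t'$,
\[
\Delta_{s,t}P_{t,t'}g\le c\eps^{1/2}\Big(\frac{t'-s}{t'-t}\Big)^{\eta}\big(P_{s,t'}|g|^q\big)^{1/q}.
\]
\item Let $X$ be controlled and $X^0$ idle, both from $(s,x)$. Let $F\ge0$ be Lipschitz on $D(t)$, and let $\varrho>0$. Then
\[
\E F(X_t)\le c\Big(1+\frac{t-s}{\varrho^2}\Big)^{c\eps^2}\big(\|F(X^0_t)\|_{5/4}+\varrho\Lip F\big),
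\]
and the same holds with $X$ and $X^0$ exchanged.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (a) and (b) follow from Lemma \ref{girsanov} and H\"older's inequality, under $\P$ or under $Z\cdot\P$.

For (c), take $x=y$ and $\Lambda:=(t'-s)/(t'-t)$. H\"older's inequality under $Z\cdot\P$ gives
\[
|\E g(X_{t'})-P_{s,t'}g(x)|\le\big(\E[|1-Z|^3Z^{-2}]\big)^{1/3}\big(P_{s,t'}|g|^q(x)\big)^{1/q}.
\]
Since $|1-Z|^3Z^{-2}\le Z^2+Z^{-2}-2$, the expectation on the right is at most $2(\Lambda^{c\eps^2}-1)\le c\eps^2\Lambda^{3\eta}$.

Statement (d) involves only $[s,t]$. We may therefore freeze the set after time $t$ and continue both processes idly until $t':=t+\varrho^2$. By Lemma \ref{sync}(b), each of them moves by at most $c\varrho$ in $L^2$ during $[t,t']$. Now apply (a) with $p=5/4$.
\end{proof}

The next proposition is the key estimate. It plays the role of the bound on the Hessian by the gradient in Bernstein's method, but it controls the worst perturbation at every step.

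\begin{proposition}\label{bernstein}
Let $t_k=t_0+kh$ for $0\le k\le n$, let $F$ be Lipschitz on $D(t_n)$, and put $e_k:=\Delta_{t_k,t_{k+1}}P_{t_{k+1},t_n}F$. If $X^0$ is idle from $(t_0,x)$, then
\[
\Big(\frac1n\sum_{k<n}\E\,e_k(X^0_{t_k})^q\Big)^{1/q}\le c\eps\,n^{\eta}\sqrt{h/n}\,\Lip F .
\]
\end{proposition}

\begin{proof}
Assume $\Lip F=1$, and put $v_k:=P_{t_k,t_n}F$. Then $e_k=\max\{e_k^+,e_k^-\}$, where
\[
e_k^\pm(y):=\sup_M\,\pm\big(\E v_{k+1}(\Gamma_{t_k,y}(M)_{t_{k+1}})-v_k(y)\big)\ge0 .
\]
Replacing $F$ by $-F$ exchanges the two signs, so it suffices to treat $e_k^+$. This function is $2$-Lipschitz, and $e_k^+\le c\eps\sqrt h$ by Lemma \ref{sync}(a). Let $\theta_0:=\eps\sqrt{h/n}$, and fix $\theta$ with $\theta_0\le\theta\le c\eps\sqrt h$.

Define a controlled process $X$ from $(t_0,x)$ as follows. If $e_k^+(X_{t_k})>\theta$, use on $[t_k,t_{k+1}]$ a control that comes within $\theta/2$ of the supremum. Otherwise remain idle. Put $\nu:=\sum_k\P(e_k^+(X_{t_k})>\theta)$. By telescoping and Lemma \ref{sync}(a),
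\[
\tfrac12\theta\nu\le\E F(X_{t_n})-v_0(x)\le c\eps\sqrt{h\nu}.
\]
Therefore $\nu/n\le c(\theta_0/\theta)^2$.

We transfer this bound from $X$ to $X^0$. Apply Corollary \ref{four}(d) to the function $\min\{1,(e_k^+/\theta-1)^+\}$, with $\varrho=\theta_0/n$. Since $1+nh/\varrho^2\le2n^4/\eps^2$ and $\eps^{-c\eps^2}$ is bounded, the prefactor is at most $cn^\eta$. Hence
\[
\P\big(e_k^+(X^0_{t_k})>2\theta\big)\le cn^\eta\Big(\P\big(e_k^+(X_{t_k})>\theta\big)^{4/5}+\frac{\theta_0}{n\theta}\Big).
\]
We average over $k$, using concavity and $1/n\le c(\theta_0/\theta)^2$, and obtain
\[
\frac1n\sum_k\P\big(e_k^+(X^0_{t_k})>2\theta\big)\le cn^\eta(\theta_0/\theta)^{8/5}.
\]
For larger $\theta$ the left side vanishes. Since $q<8/5$, integrating against $\theta^{q-1}d\theta$ over $[\theta_0,\infty[$ yields $n^{-1}\sum_k\E\,e_k^+(X^0_{t_k})^q\le cn^\eta\theta_0^q$.
\end{proof}

We next replace the Lipschitz constant by an $L^q$ norm at a later time.

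\begin{proposition}\label{local}
There is an integer $l=l(d,\lambda)\ge1$ with the following property. Let $t_k$ and $X^0$ be as in Proposition \ref{bernstein}, let $\tau:=t'-t_n\ge2^l(t_n-t_0)$, and let $g$ be a bounded Borel function on $D(t')$. Then $e_k:=\Delta_{t_k,t_{k+1}}P_{t_{k+1},t'}g$ satisfies
\[
\Big(\frac1n\sum_{k<n}\E\,e_k(X^0_{t_k})^q\Big)^{1/q}\le c\eps^{1/2}n^{2\eta-1}\big(P_{t_0,t'}|g|^q(x)\big)^{1/q}.
\]
\end{proposition}

\begin{proof}
Let $m:=(P_{t_0,t'}|g|^q(x))^{1/q}$, $F:=P_{t_n,t'}g$, $z:=\Gamma_{t_0,x}(0)_{t_n}$ and $\xi(y):=|y-z|^2/\tau$. By Corollary \ref{four}(a) with $p=6/5$,
\[
e^{-c|y-y'|^2/\tau}\big(P_{t_n,t'}|g|^{5/4}(y)\big)^{6/5}\le P_{t_n,t'}|g|^q(y').
\]
Integrate in $y'$ against the law of $X^0_{t_n}$, and use Jensen's inequality and $\E|X^0_{t_n}-z|^2\le c\tau$. Together with Corollary \ref{four}(b), this gives
\[
|F|+\sqrt\tau\lip F\le c\,m\,e^{c_1\xi},
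\]
where $c_1=c_1(d,\lambda)>0$ does not depend on $l$.

Choose $\xi_0$ so that $e^{c_1\xi_0}=(n/\eps)^\eta$. Let $\tilde F$ be the composition of $F$ with the projection onto the ball $\{\xi\le\xi_0\}$; this projection maps $D(t_n)$ into itself. Then
\[
\Lip\tilde F\le c\,m\,\tau^{-1/2}(n/\eps)^\eta,\qquad
|F-\tilde F|\le c\,m\,\frac\eps n\,e^{c_1(1+1/\eta)\xi}.
\]
As $nh\le\tau$, Proposition \ref{bernstein} bounds the contribution of $\tilde F$ by $c\,m\,\eps^{1-\eta}n^{2\eta-1}$.

By Lemma \ref{sync}(b), we can fix $l$ so large that $\|(F-\tilde F)(X_{t_n})\|_q\le c\,m\,\eps/n$ for every controlled process $X$ from $(t_0,x)$. Moreover,
\[
\big(\Delta_{t_k,t_{k+1}}P_{t_{k+1},t_n}(F-\tilde F)(y)\big)^q\le2^q\sup_M\E\,|F-\tilde F|^q(\Gamma_{t_k,y}(M)_{t_n}).
\]
Pasting a nearly optimal control onto $X^0$ at time $t_k$ shows that the contribution of $F-\tilde F$ is at most $c\,m\,\eps/n$.
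\end{proof}

Finally, we show that few steps start near the boundary. For small $h>0$ and $t\le1-h$, define
\[
R:=h^{1/3},\quad D^h(t):=\bigcap_{r\in[t,t+h]}D(r),\quad
\chi^h_t(x):=\min\Big\{1,\Big(2-\frac{d(x;\R^d\setminus D^h(t))}{R}\Big)^+\Big\}.
\]
Constants denoted by $C$ may also depend on $r_0$ and $r_1$. The next lemma is proved in \ref{appB}.

\begin{lemma}\label{layer}
Let $X^0$ be idle from $(0,x_0)$, with correction term $K^0$. Then $V(t):=\E\var(K^0;[0,t])\le C$. For small $h$ and $h^{1/2}\le t\le1-h$,
\[
\P\big(\chi^h_t(X^0_t)>0\big)\le Ch^{1/12}+h^{-1/3}\big(V(t+h)-V(t-h^{1/2})\big).
\]
\end{lemma}

\section{Uniqueness in Law for the Stochastic Sweeping Process}\label{sec6}

\begin{definition}
A \emph{weak solution} of \eqref{ssp} from time $s$ consists of a filtered probability space, a Brownian motion $B$ on it, and an adapted pair $(X,K)$ that almost surely solves the Skorokhod problem for $(s,X_s,m)$, where
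\[
m_t=\int_s^tf(r,X_r)\,dr+\int_s^t\sigma(r,X_r)\,dB_r .
\]
\end{definition}

Up to an enlargement of the space, this amounts to requiring that $X-X_s-K-\int f(r,X_r)\,dr$ be a continuous local martingale with bracket $\int a(r,X_r)\,dr$. The law of $(X,K)$ therefore solves a martingale problem with coefficients $a$ and $f$.

We begin in the setting of Section \ref{sec5}. Let $a$ satisfy the assumptions of Theorem \ref{SVthm} and
\begin{equation}\label{close}
|a(t,x)-a_0(t)|\le\eps/2\quad\text{for all }(t,x).
\end{equation}
Every solution with $f=0$ is then a controlled process. We shall compare it with the following Markov chain.

Let $h_j:=2^{-j}$, and let $\I_j$ be the family of dyadic intervals $I=[I_-,I_+]\subset[0,1]$ of length $|I|=h_j$. Fix $N\ge1$. An interval of $\I_N$ is \emph{passive} if it is the left half of an interval of $\I_{N-1}$, and \emph{active} otherwise. On a passive interval the chain is idle. On an active interval, entered at the point $x$, it uses the Gaussian control with covariance $2a(r,x)-a_0(r)$, which is admissible by \eqref{close}. Let $Q_{s,t}$, for $s,t\in h_N\mathbb Z$, be the transition kernels of this chain. We abbreviate $P_I=P_{I_-,I_+}$, and likewise $Q_I$ and $\Delta_I$.

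Fix $x_0\in D(0)$ and a function $\phi$ with $\sup|\phi|+\Lip\phi\le1$. Put
\[
u_t=u^N_t:=Q_{t,1}\phi .
\]
Thanks to the passive intervals and Corollary \ref{four}(b), $u_t$ is Lipschitz for $t\in h_{N-1}\mathbb Z$. Let $\I^*_j:=\I_j$ for $j<N$, and let $\I^*_N$ be the family of active intervals. For $I\in\I_j^*$ define
\[
e_I:=\Delta_Iu_{I_+},\qquad g_I:=u_{I_-}-P_Iu_{I_+},\qquad\text{so that}\quad|g_I|\le e_I .
\]
For passive $I$, the same formula gives $g_I=0$. Let $X^0$ be idle from $(0,x_0)$. For a function $F$ on $D(t)$, with $t$ clear from the context, we write $[F]:=\|F(X^0_t)\|_q$.

\begin{proposition}\label{multiscale}
For all $n\le N$,
\[
A_n:=h_n^{-1}\Big(h_n\sum_{I\in\I_n^*}[e_I]^q\Big)^{1/q}\le c\,2^{3\eta n}.
\]
\end{proposition}

\begin{proof}
For $s\in h_{N-1}\mathbb Z\cap[0,1]$, let $\mathcal W(s)$ consist of the maximal dyadic intervals $I$ with $h_N\le|I|\le I_--s$. If $s<1$, they tile $[s+h_N,1]$. By maximality,
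\begin{equation}\label{whitney}
|I|\le I_--s<3|I| ,
\end{equation}
so at most two of them have any given length. Since $[s,s+h_N]$ is passive, telescoping gives
\[
u_s=P_{s,1}\phi+\sum_{I\in\mathcal W(s)}P_{s,I_-}g_I .
\]
Consequently, for $I'\in\I^*_n$,
\begin{equation}\label{duhamel}
[e_{I'}]\le[\Delta_{I'}P_{I'_+,1}\phi]+\sum_{I\in\mathcal W(I'_+)}b(I',I),\qquad b(I',I):=[\Delta_{I'}P_{I'_+,I_-}g_I].
\end{equation}

Fix $I\in\I_j^*$. Let $\Sigma_n(I)$ be the sum of $b(I',I)^q$ over all $I'\in\I_n$ such that \eqref{whitney} holds with $s=I'_+$. We estimate it in two regimes, with $l$ as in Proposition \ref{local}.

\emph{Case 1: $n\ge j+l$.} The intervals $I'$ tile $[I_--3|I|,I_--|I|]\cap[0,1]$. This set is a union of at most $2^{l+1}$ intervals of $\I_{j+l}$, each containing $2^{n-j-l}$ steps. Apply Proposition \ref{local} on each of them with $t'=I_-$, and integrate the starting point against the law of $X^0$. This gives
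\[
\Sigma_n(I)\le c\,2^{n-j}\big(\eps^{1/2}2^{(2\eta-1)(n-j)}[g_I]\big)^q .
\]

\emph{Case 2: $n<j+l$.} There are at most $2^{l+1}$ intervals $I'$. For each of them, $(I_--I'_-)/(I_--I'_+)\le c\,2^{j-n}$. By Corollary \ref{four}(c),
\[
\Sigma_n(I)\le c\big(\eps^{1/2}2^{\eta(j-n)}[g_I]\big)^q .
\]

By Proposition \ref{bernstein}, the first term in \eqref{duhamel} contributes at most $c\,2^{\eta n}$ to $A_n$. Minkowski's inequality therefore gives
\[
A_n\le c\,2^{\eta n}+2h_n^{-1}\sum_{j\le N}\Big(h_n\sum_{I\in\I_j^*}\Sigma_n(I)\Big)^{1/q}.
\]
Since $\sum_{I\in\I^*_j}[g_I]^q\le h_j^{q-1}A_j^q$ and $1-1/q=1/3$, we arrive at
\[
A_n\le c\,2^{\eta n}+c\eps^{1/2}\Big(\sum_{j\le n-l}2^{2\eta(n-j)}A_j+\sum_{n-l<j\le N}2^{-(1/3-\eta)(j-n)}A_j\Big).
\]
The number $A^*:=\max_{j\le N}2^{-3\eta j}A_j$ is finite. As $4\eta<1/3$, the last inequality implies $A^*\le c+c\eps^{1/2}A^*$. This proves the result for small $\eps$.
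\end{proof}

We can now prove uniqueness for convex sets and nearly constant covariances.

\begin{theorem}\label{convex}
There is $\eps_0=\eps_0(d,\lambda)>0$ with the following property. Let $D$ be Hausdorff-continuous on a compact interval $J$, with compact convex values containing a common ball. Let $f$ be bounded and Borel. Let $a$ satisfy the assumptions of Theorem \ref{SVthm} and $|a-a_0|\le\eps_0$, where $\lambda I\le a_0(t)\le\lambda^{-1}I$. Let $O$ be open, $s\in J$ and $x_0\in D(s)\cap O$. Then all pairs $(X,K)$ that solve the problem from $(s,x_0)$ up to the exit time of $X$ from $O$ have the same law up to that time.
\end{theorem}

\begin{proof}
Fix $\eps$ so small that all the preceding results hold, and let $\eps_0:=\eps/2$. Translations and Brownian scaling preserve $\lambda$ and $\eps$. We may thus assume that $s=0$ and $J=[0,1]$, and that we are in the setting above. In the first two claims, $f=0$ and $O=\R^d$.

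\medskip\noindent\textbf{Claim 1.} \emph{Every solution satisfies $\E\phi(X_1)=\lim_{N\to\infty}u^N_0(x_0)$.}

\noindent\emph{Proof of Claim 1.} Fix a large $n$, put $h:=h_n$, and let $N>8n+1$. For $I\in\I_n$ with $s:=I_+<1$, write $u_s=v_I+w_I$, where
\[
v_I:=P_{s,s+h^8}u_{s+h^8},\qquad w_I=\sum_{j=8n+1}^NP_{s,s+h_j}g_{[s+h_j,s+2h_j]} .
\]
If $I_+=1$, let $v_I:=\phi$ and $w_I:=0$. Then $|v_I|\le1$, and $\Lip v_I\le ch^{-4}$ by Corollary \ref{four}(b).

By Proposition \ref{multiscale}, $[g_{I'}]\le h_j^{1/3}A_j\le ch_j^{1/3-3\eta}$ for $I'\in\I_j^*$. Apply Corollary \ref{four}(a) and (c) to each term of $w_I$; each application costs a factor at most $ch_j^{-\eta}$. Since $8(1/3-4\eta)>2$, we obtain
\begin{equation}\label{tail}
\E|w_I(X'_{I_+})|\le ch^2\quad\text{and}\quad[\Delta_Iw_I]\le ch^2
\end{equation}
for every controlled process $X'$ from $(0,x_0)$. Hence $F_I:=\Delta_Iv_I$ satisfies
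\begin{equation}\label{FI}
F_I\le2,\qquad\Lip F_I\le ch^{-4},\qquad\Big(h\sum_{I\in\I_n}[F_I]^q\Big)^{1/q}\le ch^{1-3\eta}.
\end{equation}

Put $\Theta_I:=\E[v_I(X_{I_+})\mid\F_{I_-}]-Q_Iv_I(X_{I_-})$. We telescope $u$ along $X$, and apply \eqref{tail} to $X$ and to the process that follows $X$ until $I_-$ and the chain afterwards. This gives
\begin{equation}\label{tele}
|\E\phi(X_1)-u_0(x_0)|\le\sum_{I\in\I_n}\E|\Theta_I|+ch .
\end{equation}
By \eqref{cond}, we always have $|\Theta_I|\le2F_I(X_{I_-})$.

Let $\chi_I:=\chi^h_{I_-}$, and suppose that $\chi_I(x)<1$ for $x=X_{I_-}$. Then $\B_R[x]\subset\inte D(r)$ for all $r\in I$. By Theorem \ref{SVthm}, until it leaves this ball, $X$ has the conditional law of the unconstrained diffusion from $(I_-,x)$. Likewise, until it leaves the ball, the chain coincides with its unconstrained version. Both exit probabilities are at most $c(h/R^2)^6=ch^2$.

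Let $\omega_{I,N}(x)$ be the $1$-Wasserstein distance between the laws at time $I_+$ of these two unconstrained processes. Extending $v_I$ to $\R^d$ by projection, we conclude that in all cases
\begin{equation}\label{step}
|\Theta_I|\le\big(2F_I\chi_I+ch^2+ch^{-4}\omega_{I,N}\big)(X_{I_-}).
\end{equation}
The functions $\omega_{I,N}$ are uniformly bounded and tend to zero pointwise as $N\to\infty$; see \ref{appC}.

It remains to sum the first term of \eqref{step}. Put $\pi_I:=\P(\chi_I(X^0_{I_-})>0)$. At most $h^{-1/2}+1$ intervals have $I_-<h^{1/2}$. For the others we use Lemma \ref{layer}, and we find
\[
h\sum_I\pi_I\le Ch^{1/12}+Ch^{1/6}V(1)\le Ch^{1/12}.
\]
We have $\Lip(F_I\chi_I)\le ch^{-4}$. Corollary \ref{four}(d) with $\varrho=h^6$, followed by H\"older's inequality, gives
\[
\E(F_I\chi_I)(X_{I_-})\le ch^{-\eta}\big([F_I]\,\pi_I^{2/15}+h^2\big).
\]
By H\"older's inequality in $I$ and \eqref{FI},
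\[
\sum_I[F_I]\,\pi_I^{2/15}\le h^{-1}\Big(h\sum_I[F_I]^q\Big)^{1/q}\Big(h\sum_I\pi_I\Big)^{2/15}\le Ch^{1/90-3\eta}.
\]
Inserting these bounds in \eqref{tele} yields
\[
\limsup_{N\to\infty}|\E\phi(X_1)-u^N_0(x_0)|\le Ch^{1/90-4\eta}.
\]
Since $4\eta=1/100<1/90$, letting $n\to\infty$ proves the claim.

\medskip\noindent\textbf{Claim 2.} \emph{The law of $(X,K)$ is unique.}

\noindent\emph{Proof of Claim 2.} By scaling, Claim 1 holds on every subinterval $[s,t]$. Applied to conditional laws, it shows that $\E[\phi(X_t)\mid\F_s]=\psi(X_s)$, with a Borel function $\psi$ that does not depend on the solution. Hence the law of $X$ is unique.

Let $t\in]0,1[$ be a point where the monotone function $V$ is differentiable. Then Lemma \ref{layer} gives $\P(\chi^h_t(X^0_t)>0)=O(h^{1/12})$. Since $\chi^h_t=1$ on $\bd D(t)$, Corollary \ref{four}(d) with $\varrho=h$ gives
\[
\P(X_t\in\bd D(t))=O(h^{1/15-\eta})\quad\text{as }h\to0 .
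\]
So $X$ spends zero time on the boundary, whereas $dK$ is carried by it. It follows that
\[
X-x_0-K=\int\mathbf 1_{\{X_r\in\inte D(r)\}}\,dX_r .
\]
The joint law of $X$ and this integral is determined by the law of $X$, which proves the claim.

\medskip\noindent\textbf{Claim 3.} \emph{The conclusion holds for general $f$ and $O$.}

\noindent\emph{Proof of Claim 3.} If $f=0$, every stopped solution has the law of a stopped global solution (see \ref{appC}), and Claim 2 applies. For general $f$, Girsanov's theorem gives an equivalent measure under which $(X,K)$ is a stopped solution with $f=0$. The density of the original measure is the stochastic exponential of $\int\langle(a^{-1}f)(r,X_r),d(X-K)_r\rangle$, stopped at the exit time. It is a functional of $(X,K)$, so the original law is unique too.
\end{proof}

The following theorem is our main result.

\begin{theorem}\label{main}
Assume $(\mathsf H_1)$, $(\mathsf H_2)$, $(\mathsf H_4')$ and $(\mathsf A)$. For any two weak solutions of \eqref{ssp} with the same initial law, the pairs $(X,K)$ have the same law.
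\end{theorem}

\begin{proof}
Fix $x_0\in C(t_0)$, and take $\delta$, $J$, $\Phi$ and $D$ from Proposition \ref{inversion}. As long as $t\in J$ and a solution $X$ stays in $\B_\delta[x_0]$, It\^o's formula shows that
\[
\tilde X:=\Phi(X),\qquad\tilde K:=\int\nabla\Phi(X)\,dK
\]
solve the stochastic sweeping process for $D$. The new drift is bounded and Borel, and the new covariance is
\[
\tilde a(t,\Phi(x))=\nabla\Phi(x)\,a(t,x)\,\nabla\Phi(x)^\top .
\]
The pair $(\tilde X,\tilde K)$ determines $(X,K)$.

Put $a_0(t):=\tilde a(t,\Phi(x_0))$, and choose $\lambda$ accordingly. By \eqref{SVcond}, there is an open ball $O$ centered at $\Phi(x_0)$, with closure in $\Phi(\B_\delta[x_0])$, on which $|\tilde a-a_0|\le\eps_0(d,\lambda)$. Extend the coefficients to $\R^d$ by projecting onto $\overline O$. Theorem \ref{convex} shows that the law of a solution started in $J\times\Phi^{-1}(O)$ is unique until it leaves this set.

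Thus the graph of $C$, which is closed, is covered by neighborhoods in which uniqueness holds. Fix $k$. By compactness there is $\delta_k>0$ such that, from every $(s,x)$ with $x\in C(s)\cap k\B$, the law is unique until time $(s+\delta_k)\wedge T$ or until $|X-x|$ reaches $\delta_k$. On the canonical space of $(X,K)$, let $\tau_0:=0$ and
\[
\tau_{i+1}:=\inf\{t\ge\tau_i:|X_t-X_{\tau_i}|\ge\delta_k\}\wedge(\tau_i+\delta_k)\wedge T
\]
if $|X_{\tau_i}|\le k$, and $\tau_{i+1}:=\tau_i$ otherwise. Two solution laws that agree on $\F_{\tau_i}$ agree on $\F_{\tau_{i+1}}$, because their conditional laws are solutions from $(\tau_i,X_{\tau_i})$. Every continuous path in $k\B$ has $\tau_i=T$ for large $i$. Letting $i\to\infty$ and then $k\to\infty$ completes the proof.
\end{proof}

\begin{corollary}\label{wellposed}
Assume $(\mathsf H_1)$, $(\mathsf H_2)$, $(\mathsf H_4)$ and $(\mathsf A)$, with $f$ and $\sigma$ bounded and $a$ uniformly elliptic. For every initial law on $C(0)$, problem \eqref{ssp} has a weak solution, unique in law. Suppose in addition that $f$ is continuous in $x$. Then $X$ is a Markov process with Feller transition kernels, and the Euler scheme
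\[
X^n=\Gamma_{0,X_0}(m^n),\qquad dm^n_t=f(t,X^n_{\lfloor nt\rfloor/n})\,dt+\sigma(t,X^n_{\lfloor nt\rfloor/n})\,dB_t ,
\]
converges in law to $X$ in $\mathcal C([0,T];\R^d)$.
\end{corollary}

\begin{proof}
Existence follows from Proposition \ref{GKVprop}, applied with $a^{1/2}$ and zero drift, and from Girsanov's theorem. Uniqueness is Theorem \ref{main}.

The laws of $(X_0,m^n)$ are tight. Since $\Gamma$ is continuous and $a$, $f$ are continuous in $x$, every limit point solves the martingale problem. Uniqueness gives convergence of the whole sequence. The same argument shows that the law of the solution from $(s,x)$ is continuous in $x$. The Markov property follows by conditioning and uniqueness.
\end{proof}

\begin{remark}
Under ellipticity, Corollary \ref{wellposed} shows that the weak solutions of \cite[Theorem 6.4]{GKV} are unique in law for all covariances satisfying \eqref{SVcond}. For a constant set, Theorem \ref{main} covers every closed convex set with nonempty interior and every uniformly prox-regular set with the cone property. It also covers the sets defined by finitely many inequalities in \cite[Section 4]{GKV}.
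\end{remark}

\begin{remark}
Two limitations are present even without a constraint. Pathwise uniqueness may fail for continuous nondegenerate $\sigma$ \cite{Barlow}. For $d\ge3$, uniqueness in law may fail for uniformly elliptic measurable $a$ \cite{Nad}. Our proof uses the normal direction of reflection through \eqref{mono}, and we make no claim about oblique reflection.
\end{remark}

\appendix
\section{Technical Proofs}

\subsection{Proof of Lemma \ref{sync}}\label{appA}
By It\^o's formula and \eqref{mono}, $\E|X_t-X^0_t|^2\le\E\int_s^t|\beta_r|^2dr$. This proves (a).

For (b), let $U:=X-z$, $\gamma(r):=\lambda/(4(t+r-2s))$ and $N:=2\int\gamma\langle U,dM\rangle$. We have $\gamma'=-4\gamma^2/\lambda$ and $\alpha\le2\lambda^{-1}I$, so $\gamma'|U|^2dr\le-\frac12d\langle N\rangle$. It\^o's formula and \eqref{mono} then give
\[
\gamma(t)|U_t|^2\le N_t-\tfrac12\langle N\rangle_t+\int_s^t\gamma\operatorname{tr}\alpha\,dr\le N_t-\tfrac12\langle N\rangle_t+\tfrac d2\log2 .
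\]
Exponentiate and take expectations.\qed

\subsection{Proof of Lemma \ref{layer}}\label{appB}
Write $X^0=x_0+M+K^0$. Since $r_0\B\subset D(t)$, we have $\langle X^0,dK^0\rangle\le-r_0|dK^0|$. It\^o's formula for $|X^0|^2$ then gives $2r_0V(1)\le r_1^2+d/\lambda$.

Let $k:=h^{1/2}$, and let $G$ be the event on which
\[
\var(K^0;[t-k,t+h])\le R\quad\text{and}\quad\sup_{r\in[t,t+h]}|M_r-M_t|\le R .
\]
The inequalities of Markov and Doob give
\[
\P(G^c)\le R^{-1}\big(V(t+h)-V(t-k)\big)+ch/R^2 .
\]

Put $\xi:=X^0_{t-k}+M_t-M_{t-k}$ and $\kappa:=3R/r_0$. On $G$, we have $|\xi-X^0_r|\le2R$ for all $r\in[t,t+h]$. Since $D(r)+3R\B\subset(1+\kappa)D(r)$, it follows that $\xi\in(1+\kappa)D^h(t)$. If also $\chi^h_t(X^0_t)>0$, then $\xi$ is at distance less than $3R$ from the complement of $D^h(t)$. Since $(1-\kappa)D^h(t)+3R\B\subset D^h(t)$, this gives $\xi\notin(1-\kappa)D^h(t)$. The two dilated sets are nested, so
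\[
\P\big(G\cap\{\chi^h_t(X^0_t)>0\}\big)\le\P\Big(\frac{\xi}{1+\kappa}\in D^h(t)\Big)-\P\Big(\frac{\xi}{1-\kappa}\in D^h(t)\Big).
\]
Given $\F_{t-k}$, the vector $\xi$ is Gaussian, with mean in $r_1\B$ and covariance between $\lambda kI$ and $\lambda^{-1}kI$. The total variation distance between the laws of $\xi/(1+\kappa)$ and $\xi/(1-\kappa)$ is therefore at most $c\kappa(1+r_1/\sqrt k)\le Ch^{1/12}$.\qed

\subsection{Two compactness arguments used in Theorem \ref{convex}}\label{appC}

\emph{Convergence of the unconstrained chain.} Started from $(I_-,x)$, the unconstrained chain $Y^N$ is a martingale with covariance
\[
a_0(r)+2\,\mathbf 1_{E_N}(r)\big(a(r,Y^N_{r_N})-a_0(r)\big).
\]
Here $E_N$ is the union of the active intervals and $r_N:=h_N\lfloor r/h_N\rfloor$. These covariances are bounded, so the laws of $Y^N$ are tight.

The functions $2\,\mathbf 1_{E_N}$ converge to $1$ weakly$^*$ in $L^\infty$, and $a$ is continuous in $x$. Hence, if paths $y^N$ converge uniformly to $y$, the integrals of the above expression along $y^N$ converge to $\int a(r,y_r)\,dr$. Every limit point is thus a martingale with covariance $a$. By Theorem \ref{SVthm}, $Y^N$ converges in law to the unconstrained diffusion. The second moments of the increments are bounded by $c$, so $\omega_{I,N}(x)\le c$ and $\omega_{I,N}(x)\to0$.

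\emph{Continuation of a stopped solution.} Let $(X,K)$ solve the problem with $f=0$ up to the exit time $\tau\le1$ from $O$, and put $M:=X-x_0-K$. Take an independent Brownian motion $B$. Define $M^n:=M$ on $[0,\tau]$ and, after $\tau$,
\[
dM^n_r=a(r,X^n_{\lfloor nr\rfloor/n})^{1/2}\,dB_r,\qquad X^n:=\Gamma_{0,x_0}(M^n).
\]
The triples $(M^n,M_{\cdot\wedge\tau},\tau)$ are tight. Let $(M',M'',\tau')$ be a limit in law. By the continuity of $\Gamma$ and of $a(r,\cdot)$, the process $M'$ is a martingale with bracket $\int a(r,\Gamma_{0,x_0}(M')_r)\,dr$, so it defines a global solution. Moreover $M'=M''$ on $[0,\tau']$, and $(M'',\tau')$ has the law of $(M_{\cdot\wedge\tau},\tau)$. Hence $\tau'$ is the exit time of this global solution from $O$, and the solution stopped at $\tau'$ has the given law.\qed

\end{document}
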